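\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Dirac equation in arbitrary gravitational and electromagnetic
backgrounds on a square waveguide lattice of minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which $(2+1)$-dimensional Dirac equations can be simulated in a uniformly coupled waveguide array by modulating the refractive indices of the guides. The two velocity matrices of the equation must be jointly measurable at every spacetime point, with outcomes in the convex hull of the group velocities of the array. No modulation, however strong or fast, evades this condition. Whenever it holds with a margin, a finite sum of sinusoidal gratings reproduces the dynamics with error $O(\delta)$, where $\delta$ is the discretisation length, and with a depth of only $O(\sqrt\delta)$ relative to the coupling. For nearest-neighbour coupling, 22 gratings suffice. Hence every smooth metric with spacelike time slices and every electromagnetic field can be implemented, and the shortest possible array is known for each. As an application we treat the gravitational Aharonov-Bohm effect of a spinning source that carries magnetic flux.
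\end{abstract}

\maketitle

\section{Introduction}

A particle can be affected by a source whose field it never enters \cite{AB}. In $2+1$ dimensions this happens for the mass and the spin of a gravitating source \cite{DJH,Harari,Gerbert}, as it does for a magnetic flux. A simulator for all three effects has to accommodate a non-diagonal metric and a vector potential that cannot be gauged away.

Binary waveguide arrays simulate the $(1+1)$-dimensional Dirac equation in flat \cite{Longhi,Dreisow} and curved \cite{Koke16,Himmel} spacetime. Koke, Noh and Angelakis \cite{KNA} reached $2+1$ dimensions by modulating the refractive indices in a uniformly coupled square array. Their scheme needs a metric $e^{2\Psi}[e^{2\rho(x,y)}dt^2-dx^2-dy^2]$ and a vanishing magnetic field. It uses a modulation that is fast and strong compared with the coupling, and its dynamical error is not estimated. The cold-atom proposal of Ref.~\cite{Boada} concerns static metrics. General backgrounds arise as formal continuum limits of quantum walks \cite{Arrighi}, if arbitrary local unitary gates are available. Work on on-site control has produced individually tunable couplings \cite{Nixon} and, recently, arbitrary complex couplings on the existing bonds of a lattice \cite{Kum}. In the latter work a linear program minimises the run time for a given lattice Hamiltonian and a given set of pulses. These results leave open which continuum equations an array can reach when all modulations and all encodings of the spinor are allowed.

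We answer this question with a necessary and sufficient condition. It removes the restrictions of Ref.~\cite{KNA} on metric and gauge field, and it fixes the minimal length of the array. Already in flat spacetime this length is smaller than that of Ref.~\cite{KNA} by a factor of about $4.9$. The optimum is approached with modulations whose depth tends to zero. Diagonal and longer-range couplings need not be cancelled.

Several ingredients are borrowed. Joint measurability of two qubit observables was characterised in Refs.~\cite{Busch,Yu}. Resonant coupling of selected momenta underlies momentum-space lattices \cite{Gadway}, and dark states with adjustable velocity are familiar from slow light \cite{FL,Unanyan}. Positive decompositions of velocity matrices occur in kinetic schemes \cite{Bouchut} and checkerboard models \cite{Foster}. Our error estimate is a multiple-scale argument of the kind used in Ref.~\cite{GMS}.

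Section~\ref{sec:dirac} introduces the equations to be simulated and evaluates the condition for them. Section~\ref{sec:modes} develops the coupling of Bloch waves by weak gratings. Section~\ref{sec:impl} states and proves the main theorem, and Sec.~\ref{sec:AB} applies it to the gravitational Aharonov-Bohm effect. Two technical steps are placed in the appendices.

\section{The Dirac equation in a general background}\label{sec:dirac}

\subsection{General considerations}

We work on $[0,T]\times\mathbb R^2$ and sum over repeated spatial indices. Any metric with spacelike $t$-slices can be written as
\begin{equation}\label{adm}
ds^2=N^2dt^2-h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).
\end{equation}
We take $N,\beta,h$ and the gauge potential $A_\mu$ to be smooth and bounded with all derivatives, and $N,h$ to be uniformly positive. Let $e^j_a$ be the positive square root of the inverse $h^{ij}$, and put $\mathbf w^j=N(e^j_1,e^j_2)$, so that $\mathbf w^i\cdot\mathbf w^j=N^2h^{ij}$.

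Appendix~\ref{app:dirac} shows that for $\chi=(\det h)^{1/4}\psi$ the equation $(i\gamma^\mu\nabla_\mu-m)\psi=0$ becomes
\begin{equation}\label{target}
i\partial_t\chi=-i\left(V^j\partial_j+\tfrac12(\partial_jV^j)\right)\chi+B\chi ,
\end{equation}
where
\begin{equation}\label{VB}
\begin{split}
V^j&=\mathbf w^j\cdot(\sigma_x,\sigma_y)-\beta^j,\\
B&=N\tilde m\sigma_z+A_0+V^jA_j .
\end{split}
\end{equation}
The real function $\tilde m$ is the mass plus a contribution of the spin connection.

We shall allow $V^j$ and $B$ in (\ref{target}) to be any Hermitian $r\times r$ matrix functions that are smooth and bounded with all derivatives. This covers non-Abelian gauge fields too. We use the standard properties of such symmetric hyperbolic systems \cite{Serre}. Data in $C_c^\infty$ at any time give a unique smooth solution on $[0,T]$. Its support spreads at finite speed, its $L^2$ norm is conserved, and $\|\chi(t)\|_{H^k}\le C_k\|\chi(0)\|_{H^k}$ in every Sobolev norm.

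Let $\mathcal G\subset\mathbb R^2$ be compact and convex, with $0$ in its interior. Call $V=(V^1,V^2)$ \emph{admissible} if there are finitely many matrices $E_k\ge0$ and points $u_k\in\mathcal G$ with
\begin{equation}\label{adm2}
\sum_kE_k=1,\qquad \sum_ku_k^jE_k=V^j .
\end{equation}
In other words, one generalised measurement with outcomes in $\mathcal G$ yields the mean values of both $V^1$ and $V^2$. We denote the set of admissible pairs by $\mathcal M$.

An equivalent description will be useful. Let $\mathcal K$ be the convex cone generated by the triples $(\xi\xi^\dagger,u^1\xi\xi^\dagger,u^2\xi\xi^\dagger)$ with $u\in\mathcal G$ and $\xi\in\mathbb C^r$ a unit vector. These generators form a compact set on which the first entry has trace one, so $\mathcal K$ is closed. Diagonalising the $E_k$ shows that
\begin{equation}\label{cone}
V\in\mathcal M\iff(1,V^1,V^2)\in\mathcal K .
\end{equation}
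In particular, $\mathcal M$ is compact and convex.

We will prove that an array implements (\ref{target}) exactly when $V(t,x)\in\mathcal M$ everywhere, with $\mathcal G$ the convex hull of its group velocities. For nearest-neighbour coupling $\mathcal G$ is a square $[-v,v]^2$. The $u_k$ can then be taken to be its corners $v(p,p')$ with $p,p'=\pm1$. Thus (\ref{adm2}) says that the two-outcome observables $\frac12(1\pm V^1/v)$ and $\frac12(1\pm V^2/v)$ are jointly measurable.

For the matrices (\ref{VB}), Theorem~1 of Ref.~\cite{Yu} decides this question. In our variables it states that joint measurability holds if and only if $|\beta^j|+|\mathbf w^j|\le v$ for $j=1,2$ and
\begin{multline}\label{yu}
v^2(v^2-Q_1^2-Q_2^2)
\left(1-\frac{(\beta^1)^2}{Q_1^2}-\frac{(\beta^2)^2}{Q_2^2}\right)\\
\le(N^2h^{12}-\beta^1\beta^2)^2 .
\end{multline}
Here $Q_j=\frac12\sum_\pm[(v\pm\beta^j)^2-|\mathbf w^j|^2]^{1/2}$, and a quotient with $\beta^j=0$ is read as zero. We write $v_*$ for the least $v$ such that $V(t,x)$ is admissible for all $(t,x)$.

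\subsection{Examples: Metrics without and with shift}

For $\beta=0$ the least admissible $v$ at a point is
\begin{equation}\label{v0}
v_0=\tfrac12\left(|\mathbf w^1+\mathbf w^2|+|\mathbf w^1-\mathbf w^2|\right).
\end{equation}
This is Busch's condition \cite{Busch}, and it can be checked directly. Equation (\ref{adm2}) gives $V^1+V^2=2v(E_{++}-E_{--})$ and $V^1-V^2=2v(E_{+-}-E_{-+})$. Adding the trace norms yields $v\ge v_0$. Conversely, with $y=(|\mathbf w^1+\mathbf w^2|-|\mathbf w^1-\mathbf w^2|)/2v$, the matrices
\begin{equation}\label{povm}
E_{pp'}=\tfrac14\left[1+(pV^1+p'V^2)/v+pp'y\right]
\end{equation}
satisfy (\ref{adm2}) and have lowest eigenvalue $(1-v_0/v)/4$.

Flat spacetime therefore has $v_*=\sqrt2$, although its light cone fits into the square as soon as $v\ge1$. The difference arises because $V^1$ and $V^2$ do not commute.

A shift translates the outcomes $u_k$ by $-\beta$. Since $v_0^2\le|\mathbf w^1|^2+|\mathbf w^2|^2$, every metric obeys
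\begin{equation}\label{upper}
v_*\le\sup_{t,x}\left(N\sqrt{h^{11}+h^{22}}+|\beta|\right).
\end{equation}

For an exact example with shift take $N=1$, $h_{ij}=\delta_{ij}$ and $\beta=(\beta_0,0)$ with $\beta_0>0$. For $v\ge1+\beta_0$ we have $Q_1^2\ge\beta_0+\beta_0^2$, so (\ref{yu}) reduces to $Q_1\ge1$. The least admissible $v$ is then $[(2-\beta_0^2)/(1-\beta_0^2)]^{1/2}$ for $\beta_0\le(\sqrt5-1)/2$, and $1+\beta_0$ for larger $\beta_0$. It stays finite through the horizon value $\beta_0=1$.

\section{Effective mode couplings in modulated waveguide arrays}\label{sec:modes}

The amplitudes in the guides $n\in\mathbb Z^2$ obey
\begin{equation}\label{cme}
i\partial_zc_n=\sum_{l\ne0}k_lc_{n+l}+\eta_n(z)c_n .
\end{equation}
The couplings $k_l=\bar k_{-l}$ are fixed. Finitely many are non-zero, and the corresponding offsets $l$ are not all collinear. The real detunings $\eta_n(z)$ are the only control.

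We identify guide $n$ with the point $x=\delta n$, where $0<\delta\le1$, and set $z=\ell t/\delta$ for a constant $\ell>0$. Then
\begin{equation}\label{array}
i\partial_tc=\delta^{-1}\hat\omega c+s(t)c,\qquad s_n=\ell\eta_n/\delta .
\end{equation}
Here $\hat\omega$ multiplies the Bloch wave $e^{iK\cdot n}$ by $\omega(K)=\ell\sum_lk_le^{il\cdot K}$. From now on
\begin{equation}
\mathcal G=\operatorname{conv}\{\nabla\omega(K):K\in[-\pi,\pi]^2\}.
\end{equation}
Every directional derivative of $\omega$ has mean zero and does not vanish identically, so $0$ is interior to $\mathcal G$.

For a nearest-neighbour coupling of strength $k_0$ we have $\omega=v(\cos K_1+\cos K_2)$ with $v=2k_0\ell$. Then $\mathcal G=[-v,v]^2$, and the length of the array is
\begin{equation}\label{length}
L=\frac{vT}{2k_0\delta}.
\end{equation}

We use the modulation to couple Bloch waves to one another. Choose $M>r$ \emph{signal} wave vectors and $M-r$ \emph{auxiliary} ones. Label them all as $K_a$, and put
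\begin{equation}
\theta_a=K_a\cdot n-\omega(K_a)t/\delta .
\end{equation}
Gratings with phases $\theta_a-\theta_b$ generate the waves $e^{i\nu\cdot\theta}$, where $\nu$ is an integer vector with $\sum_a\nu_a=1$. The wave vector and the detuning of such a wave are
\begin{equation}
K_\nu=\sum_a\nu_aK_a,\quad D_\nu=\omega(K_\nu)-\sum_a\nu_a\omega(K_a).
\end{equation}
The chosen waves correspond to the unit vectors $\nu=\mathsf e_a$. We call the choice \emph{non-resonant} if $D_\nu\ne0$ for all other $\nu$ and the $K_\nu$ are distinct modulo $2\pi$.

Almost every choice is non-resonant. Indeed, any other $\nu$ has at least two non-zero entries. As a trigonometric polynomial in all the $K_a$, the function $\omega(K_\nu)$ then contains a harmonic involving two different $K_a$, which $\sum_a\nu_a\omega(K_a)$ cannot cancel. Hence $D_\nu$ vanishes only on a null set. Each coincidence of two $K_\nu$ also defines a null set, and there are countably many conditions. We fix a non-resonant choice.

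Consider a field
\begin{equation}\label{ansatz}
c[\phi]_n=\delta\sum_\nu e^{i\nu\cdot\theta}\phi_\nu(t,\delta n)
\end{equation}
with finitely many smooth envelopes $\phi_\nu$. Let $X(t,x)$ be a Hermitian matrix with zero diagonal. Multiplication by the real grating pattern $\sum_{a,b}X_{ab}e^{i(\theta_a-\theta_b)}$ acts on the envelopes as the Hermitian operator
\begin{equation}
(S_X\phi)_\nu=\sum_{a\ne b}X_{ab}\,\phi_{\nu-\mathsf e_a+\mathsf e_b}.
\end{equation}
Let $P$ project onto the indices $\mathsf e_a$. For $a\ne b$, the vector $\mathsf e_c-\mathsf e_a+\mathsf e_b$ is a unit vector only if $c=a$. Therefore
\begin{equation}\label{PSP}
PS_XP=X .
\end{equation}

We also need two operators that are diagonal in $\nu$. The first is $D$, with entries $D_\nu$. By $D^{-1}$ we mean its inverse on the range of $1-P$, extended by zero. The second is the transport operator
\begin{equation}
(\mathcal T\phi)_\nu=-i\left(\partial_t+\nabla\omega(K_\nu)\cdot\nabla\right)\phi_\nu .
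\end{equation}
On the signal waves $\mathcal T=-i(\partial_t+U^j\partial_j)$, where $U^j$ is the diagonal $M\times M$ matrix with entries $\partial_j\omega(K_a)$.

The spinor will be stored in those superpositions of signal waves that do not couple to the auxiliary waves, that is, in dark states. Suppose we have an $M\times r$ matrix $W(t,x)$ and an $(M-r)\times M$ matrix $R(t,x)$ with
\begin{align}
W^\dagger W&=1,& W^\dagger U^jW&=V^j,\label{c1}\\
\ker R&=\operatorname{ran}W,& RR^\dagger&\ge1.\label{c2}
\end{align}
With the signal waves listed first, define
\begin{equation}
X=\begin{pmatrix}0&R^\dagger\\R&0\end{pmatrix},\qquad G=PS_XD^{-1}S_XP ,
\end{equation}
where $G$ is restricted to the signal waves. It is Hermitian and describes their second-order level shifts. By (\ref{c1}),
\begin{equation}\label{WTW}
W^\dagger\mathcal TW=-i\left(\partial_t+V^j\partial_j+\tfrac12(\partial_jV^j)\right)+\mathcal B ,
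\end{equation}
with the Hermitian matrix
\[
\mathcal B=-iW^\dagger\partial_tW
-\tfrac i2\left(W^\dagger U^j\partial_jW-(\partial_jW^\dagger)U^jW\right).
\]
Suppose finally that $Z(t,x)$ is a Hermitian matrix on the signal waves, with zero diagonal and
\begin{equation}\label{c3}
W^\dagger ZW=B-\mathcal B+W^\dagger GW .
\end{equation}
We require $W$, $R$ and $Z$ to be smooth and bounded with all derivatives. They are constructed in Sec.~\ref{sec:general}.

With $\epsilon=\sqrt\delta$, our modulation is
\begin{equation}\label{mod}
s_n(t)=\sum_{a,b}\left(\epsilon^{-1}X+Z\right)_{ab}(t,\delta n)\,e^{i(\theta_a-\theta_b)} .
\end{equation}
The physical detuning $\eta_n=\delta s_n/\ell$ is thus $O(\sqrt\delta)$, and the grating periods in $n$ and $z$ do not depend on $\delta$.

Insert (\ref{ansatz}) into (\ref{array}) and expand $\phi_\nu(t,x+\delta l)$ to first order. Up to a Taylor remainder of order $\delta$, the equation becomes
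\begin{equation}\label{env}
\left(\epsilon^{-2}D+\epsilon^{-1}S_X+\mathcal T+S_Z\right)\phi=0 .
\end{equation}
Put $\phi=\phi^0+\epsilon\phi^1+\epsilon^2\phi^2+\epsilon^3\phi^3$. The orders $\epsilon^{-2}$ to $\epsilon^1$ read
\begin{align}
D\phi^0&=0,\label{o0}\\
D\phi^1+S_X\phi^0&=0,\label{o1}\\
D\phi^2+S_X\phi^1+(\mathcal T+S_Z)\phi^0&=0,\label{o2}\\
D\phi^3+S_X\phi^2+(\mathcal T+S_Z)\phi^1&=0.\label{o3}
\end{align}
We now solve all four equations exactly, for any solution $\chi$ of (\ref{target}).

Call $\nu$ even or odd according to the sum of its auxiliary entries. The operator $S_X$ reverses this parity, while $D$, $P$, $\mathcal T$ and $S_Z$ preserve it. Within the range of $P$, the even vectors are the signal waves and the odd vectors are the auxiliary waves.

Take $\phi^0=W\chi$ on the signal waves, which solves (\ref{o0}). By (\ref{PSP}) and (\ref{c2}), $PS_X\phi^0=RW\chi=0$. Hence (\ref{o1}) is solved by the odd vector
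\begin{equation}
\phi^1=-D^{-1}S_X\phi^0+\alpha ,
\end{equation}
for any $\alpha$ supported on the auxiliary waves.

The $P$-component of (\ref{o2}) is
\begin{equation}
R^\dagger\alpha+y_1=0,\qquad y_1=(\mathcal T+Z-G)W\chi .
\end{equation}
By (\ref{WTW}) and (\ref{c3}), the statement $W^\dagger y_1=0$ is exactly Eq.~(\ref{target}). Thus $y_1\in(\ker R)^\perp$, and we can take $\alpha=-(RR^\dagger)^{-1}Ry_1$. The rest of (\ref{o2}) is solved by the even vector
\begin{equation}
\tilde\phi^2=-D^{-1}\left[S_X\phi^1+(\mathcal T+S_Z)\phi^0\right],
\end{equation}
to which any signal vector may be added.

The vector $y_2=P[S_X\tilde\phi^2+(\mathcal T+S_Z)\phi^1]$ is odd, so it is supported on the auxiliary waves. Since $R$ is onto, (\ref{o3}) imposes no further condition on $\chi$. It is solved by
\begin{equation}
\begin{split}
\phi^2&=\tilde\phi^2-R^\dagger(RR^\dagger)^{-1}y_2,\\
\phi^3&=-D^{-1}\left[S_X\phi^2+(\mathcal T+S_Z)\phi^1\right].
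\end{split}
\end{equation}

Eliminate time derivatives of $\chi$ with (\ref{target}). Then $\phi^1$ contains at most first spatial derivatives of $\chi$, and $\phi^2,\phi^3$ at most second ones. Each has finitely many non-zero components. We encode the spinor by the local linear map
\begin{equation}\label{enc}
\mathcal J_\delta(t)\chi(t)=c[\phi^0+\epsilon\phi^1] .
\end{equation}

Let $c(t)$ be the exact solution of (\ref{array}) with the modulation (\ref{mod}) and the input $\mathcal J_\delta(0)\chi_0$, where $\chi_0=\chi(0)$. Appendix~\ref{app:error} bounds the omitted terms and obtains, for $0\le t\le T$,
\begin{equation}\label{err1}
\|c(t)-\mathcal J_\delta(t)\chi(t)\|_{\ell^2}\le C\delta\|\chi_0\|_{H^6}.
\end{equation}
For every function $f$ that is bounded with its first derivatives, it also gives
\begin{multline}\label{err2}
\Big|\sum_nf(\delta n)|c_n(t)|^2-\int f|\chi(t)|^2d^2x\Big|\\
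\le C\delta\|f\|_{C^1}\|\chi_0\|_{H^6}^2 .
\end{multline}
The constant $C$ does not depend on $\delta$, $\chi_0$ or $f$.

\section{Waveguide implementation of the Dirac equation}\label{sec:impl}

A lower bound should cover every conceivable scheme, so we ask very little of an implementation. We say that the array (\ref{array}) \emph{implements} (\ref{target}) if for each $\delta$ there are a bounded, piecewise continuous real modulation $s_n(t)$ and a linear input map $\chi_0\mapsto c(0)\in\ell^2$ such that
\begin{equation}\label{def}
\lim_{\delta\to0}\sum_nf(\delta n)|c_n(t)|^2=\int f|\chi(t)|^2d^2x .
\end{equation}
This must hold for all $\chi_0\in C_c^\infty$, all $t\in[0,T]$ and all smooth $f$ that are bounded with their derivatives. The modulation may not depend on $\chi_0$, but its strength and frequency may grow arbitrarily as $\delta\to0$.

\medskip
\noindent\textbf{Theorem.} \textit{(a) The array implements (\ref{target}) if and only if $V(t,x)\in\mathcal M$ for all $(t,x)$. There is no condition on $B$.}

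\textit{(b) Suppose that $V(t,x)\in\kappa\mathcal M$ for all $(t,x)$, with $0<\kappa<1$. Then a modulation of the form (\ref{mod}), of depth $O(\sqrt\delta)$, achieves the bounds (\ref{err1}) and (\ref{err2}). For $r=2$ and nearest-neighbour coupling, 22 sinusoidal gratings suffice.}
\medskip

The set $\mathcal M$ is proportional to $\ell$. It contains a neighbourhood of $0$, as one sees by applying (\ref{povm}) with $y=0$ to a small square inside $\mathcal G$. Every system (\ref{target}) can therefore be implemented on every array (\ref{cme}) once $\ell$ is large enough. For nearest-neighbour coupling, (\ref{length}) gives the minimal length
\begin{equation}\label{Lmin}
L_{\min}=\frac{v_*T}{2k_0\delta}.
\end{equation}

We first show by an elementary construction how the threshold is approached in flat spacetime. The two subsections after that prove the theorem.

\subsection{The flat, uncharged case}

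Take nearest-neighbour coupling. Let $\mu_n=0,1,2,3$ for $n\equiv(0,0),(1,0),(1,1),(0,1)$ modulo $2$, respectively. This is the spatial pattern of Ref.~\cite{KNA}, but we leave the waveform free:
\begin{equation}
s_n=\delta^{-1}\mu_n\varphi'(t/\delta)+m(-1)^{n_1+n_2}.
\end{equation}
Here $\varphi$ is smooth and periodic, and changes sign after half a period. We demand that its period averages satisfy
\begin{equation}\label{wave}
\langle\cos\varphi\rangle=-\langle\cos3\varphi\rangle=:\gamma .
\end{equation}

Substitute $c_n=(-i)^{n_1+n_2}e^{-i\mu_n\varphi}d_n$. Then $i\partial_td=H(t/\delta)d$ with
\[
H=v\,e^{i\mu\varphi}(P_1+P_2)e^{-i\mu\varphi}+m(-1)^{n_1+n_2},
\]
where $(P_jd)_n=-i(d_{n+\hat\jmath}-d_{n-\hat\jmath})/2\delta$. The period average of $H$ is the staggered-fermion Hamiltonian \cite{Susskind}
\[
\bar H=\gamma v\left[P_1-(-1)^{n_1}P_2\right]+m(-1)^{n_1+n_2}.
\]
Let $\bar d_n$ equal $\sqrt2\,\delta$ times $\chi_1,\chi_2,i\chi_1,i\chi_2$ for $\mu_n=0,1,2,3$, evaluated at $\delta n$. On such fields $\bar H$ acts as $\gamma v(\sigma_xP_1+\sigma_yP_2)+m\sigma_z$. If $\gamma v=1$ and $\chi$ solves the free Dirac equation, then $i\partial_t\bar d=\bar H\bar d+O(\delta^2)$ in $\ell^2$.

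To control the averaging, introduce the periodic operator $I(\tau)=\int_0^\tau(H-\bar H)\,d\tau'$. Then
\[
(i\partial_t-H)(1-i\delta I)\bar d=i\delta(HI-I\bar H)\bar d+O(\delta^2).
\]
Each of $H$, $\bar H$ and $I$ takes at most one difference quotient of the four smooth sublattice envelopes. The right-hand side and $\delta I\bar d$ are therefore $O(\delta)$. By unitarity, the input $\bar d(0)$ evolves into $\bar d(t)+O(\delta)$.

The sinusoid of Ref.~\cite{KNA} has $|\gamma|\approx0.144$ and hence needs $v\approx6.9$. Take instead a square wave of amplitude $\varphi_0$ with smoothed edges. As the edges sharpen, $\langle\cos\varphi+\cos3\varphi\rangle$ tends to $2\cos\varphi_0\cos2\varphi_0$, which changes sign at $\varphi_0=\pi/4$. So (\ref{wave}) has solutions with $\varphi_0\to\pi/4$ and $\gamma\to1/\sqrt2$. The limiting phase patterns are the two ground states of the fully frustrated $XY$ model \cite{Villain}. We obtain $v\to\sqrt2=v_*$, which shortens the array by a factor of about $4.9$.

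\subsection{The general case}\label{sec:general}

Assume that $V(t,x)\in\kappa\mathcal M$ everywhere, with $\kappa<1$. By Sec.~\ref{sec:modes}, part (b) follows once we have non-resonant wave vectors and matrices obeying (\ref{c1}), (\ref{c2}) and (\ref{c3}).

\emph{Choice of velocities.} The compact set $\kappa\mathcal G$ lies in the interior of $\mathcal G$. We can therefore pick group velocities $u_k=\nabla\omega(\bar K_k)$, $k=1,\dots,q$, whose convex hull contains $\kappa\mathcal G$ in its interior. For nearest-neighbour coupling the four corners of the square will do.

\emph{A smooth measurement.} Let $V_0\in\kappa\mathcal M$. It has a decomposition (\ref{adm2}) with matrices $E'_l$ and outcomes $u'_l\in\kappa\mathcal G$. Write $u'_l=\sum_k\lambda_{kl}u_k$ as a convex combination with all $\lambda_{kl}>0$. The matrices $E_k^0=\sum_l\lambda_{kl}E'_l$ are strictly positive and decompose $V_0$ with outcomes $u_k$.

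The $u_k$ are not collinear, so there are real numbers $\tau_{kj}$ with $\sum_k\tau_{kj}=0$ and $\sum_ku_k^i\tau_{kj}=\delta^i_j$. The matrices $E^0_k+\tau_{kj}(V^j-V_0^j)$ then decompose $V$, and they stay strictly positive for $V$ near $V_0$. These properties survive convex combinations. A partition of unity in the variable $V$ therefore gives smooth, strictly positive functions $E_k(V)$ that satisfy (\ref{adm2}) on an open neighbourhood of $\kappa\mathcal M$.

Put $M=qr$, and stack the matrices $E_k(V)^{1/2}$ into an $M\times r$ matrix $W_0(V)$. Then
\begin{equation}
W_0^\dagger W_0=1,\qquad W_0^\dagger U_0^jW_0=V^j,
\end{equation}
where $U_0^j$ equals $u_k^j$ on the $k$th block of $r$ indices.

\emph{Removal of resonances.} Choose a non-resonant set of wave vectors in which the $r$ signal vectors of block $k$ lie close to $\bar K_k$. This is possible because almost every choice is non-resonant. It replaces $U_0^j$ by a nearby matrix $U^j$. To compensate, we solve
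\begin{equation}\label{fix}
V'^j=V^j-W_0(V')^\dagger(U^j-U_0^j)W_0(V')
\end{equation}
for $V'$. Fix $\varrho>0$ such that $W_0$ is smooth on the closed $2\varrho$-neighbourhood of $\kappa\mathcal M$. For small enough $U-U_0$, the last term of (\ref{fix}) has norm at most $\varrho$ and Lipschitz constant at most $\frac12$ there. If $V$ is within $\varrho$ of $\kappa\mathcal M$, the right-hand side is then a contraction of the closed $\varrho$-ball around $V$. Its fixed point $V'(V)$ is smooth by the implicit function theorem. The matrix
\begin{equation}
W(t,x)=W_0\big(V'(V(t,x))\big)
\end{equation}
satisfies (\ref{c1}) exactly. Its blocks $F_1,\dots,F_q$ are uniformly positive and bounded with all derivatives.

\emph{The gratings.} For a signal vector with blocks $\phi_1,\dots,\phi_q$ define
\begin{equation}
(R\phi)_k=\phi_k-F_kF_q^{-1}\phi_q,\qquad k<q .
\end{equation}
The kernel of $R$ is the range of $W$. Moreover $RR^\dagger\ge1$, because the first $M-r$ columns of $R$ form the identity. This is (\ref{c2}).

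The matrices $G$ and $\mathcal B$ are now fixed. Condition (\ref{c3}) holds if the only non-zero blocks of $Z$ are
\begin{equation}
Z_{12}=Z_{21}^\dagger=\tfrac12F_1^{-1}\left(B-\mathcal B+W^\dagger GW\right)F_2^{-1}.
\end{equation}
Each entry of $R$ and of $Z_{12}$ contributes one real sinusoid to (\ref{mod}), with slowly varying amplitude and phase. At most $(q-1)(r+r^2)+r^2$ entries are non-zero. For $q=4$ and $r=2$ this number is $22$. Part (b) is proved.

\emph{The boundary case.} Suppose only that $V(t,x)\in\mathcal M$. Let $\chi^\kappa$ solve (\ref{target}) with $\kappa V$ in place of $V$ and the same initial value. Duhamel's formula gives
\[
\|\chi^\kappa(t)-\chi(t)\|_{L^2}\le C(1-\kappa)\|\chi_0\|_{H^1},
\]
with $C$ independent of $\kappa$. Part (b) applies to $\chi^\kappa$ with some constant $C_\kappa$. Let $\kappa$ tend to $1$ so slowly, as $\delta\to0$, that $C_\kappa\delta\to0$. Then (\ref{err2}) implies (\ref{def}), which proves sufficiency in (a).

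\subsection{Necessity of the condition}

The obstruction has a simple origin. The two velocity operators of the array commute, and an on-site modulation does not change them.

Assume that (\ref{def}) holds. Fix $t_0<T$, a point $x_0$ and $0<\tau\le T-t_0$. Take a real $g\in C_c^\infty$ supported near $x_0$, with $\int g^2=1$. For $a=1,\dots,r$, let $\chi_a$ be the solution of (\ref{target}) that equals $g$ times the $a$th basis vector at time $t_0$. Let $c_a(t)$ be the array field belonging to $\chi_a(0)$. The input map is linear, so polarisation of (\ref{def}) gives
\begin{equation}\label{pol}
\langle c_a(t),fc_b(t)\rangle\to\langle\chi_a(t),f\chi_b(t)\rangle .
\end{equation}
In particular, the conserved products $\langle c_a,c_b\rangle$ tend to $\delta_{ab}$.

Let $\hat u^j$ be the operator with Fourier symbol $\partial_j\omega(K)$, and let $\hat u^0=1$. Define three $r\times r$ matrices by
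\begin{equation}
Y^\mu_{ab}=\frac1\tau\int_{t_0}^{t_0+\tau}\langle c_a(t),\hat u^\mu c_b(t)\rangle\,dt .
\end{equation}
By Parseval's identity, $(Y^0,Y^1,Y^2)$ is an integral over $t$ and $K$ of triples $(\xi\xi^\dagger,\partial_1\omega\,\xi\xi^\dagger,\partial_2\omega\,\xi\xi^\dagger)$. Here $\xi_a$ is the complex conjugate of the Fourier transform of $c_a(t)$. Hence
\begin{equation}\label{inK}
(Y^0,Y^1,Y^2)\in\mathcal K ,\qquad Y^0\to1 .
\end{equation}

To find the limit of $Y^j$, choose an open disc $\mathcal O$ containing the supports of all $\chi_a(t)$, $0\le t\le T$. Let $f^j\in C_c^\infty$ equal $x^j$ on a neighbourhood of its closure. The modulation commutes with $f^j$, so
\begin{equation}\label{ehr}
\frac d{dt}\langle c_a,f^jc_b\rangle=\langle c_a,i\delta^{-1}[\hat\omega,f^j]c_b\rangle .
\end{equation}
The operator on the right maps $c$ to the field
\[
i\ell\sum_lk_l\frac{f^j(\delta n+\delta l)-f^j(\delta n)}{\delta}\,c_{n+l}.
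\]
It is bounded uniformly in $\delta$. For small $\delta$ this field equals $(\hat u^jc)_n$ at all sites with $\delta n\in\mathcal O$. The right-hand side of (\ref{ehr}) therefore differs from $\langle c_a,\hat u^jc_b\rangle$ by at most a constant times the norm of $c_a(t)$ outside $\mathcal O$. That norm is uniformly bounded, and by (\ref{def}) it tends to zero for each $t$.

Integrate (\ref{ehr}) and use dominated convergence and (\ref{pol}). This gives
\begin{equation}
\begin{split}
\lim_{\delta\to0}Y^j_{ab}&=\frac1\tau\Big[\langle\chi_a,x^j\chi_b\rangle\Big]_{t_0}^{t_0+\tau}\\
&=\frac1\tau\int_{t_0}^{t_0+\tau}\langle\chi_a,V^j\chi_b\rangle\,dt ,
\end{split}
\end{equation}
where the last step uses (\ref{target}). Now let $\tau\to0$, and then shrink the support of $g$ to $x_0$. The right-hand side tends to $V^j_{ab}(t_0,x_0)$. Since $\mathcal K$ is closed, (\ref{inK}) and (\ref{cone}) give $V(t_0,x_0)\in\mathcal M$. Continuity extends this to $t_0=T$, and the proof of the theorem is complete.

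The scope of the result should be kept in mind. The length (\ref{Lmin}) is optimal in the limit $\delta\to0$, for given spacetime coordinates and for uniform physical couplings. Arrays with site-dependent physical couplings are not covered by the lower bound. The constant in (\ref{err1}) contains the inverse detunings $1/D_\nu$ and the inverses of the $F_k$. It may be large, and it is not claimed to be uniform as $\kappa\to1$. We have not assessed which accuracy is attainable with present fabrication.

\section{Gravitational Aharonov-Bohm effect of a spinning source}\label{sec:AB}

\subsection{Theoretical considerations}

The interference experiment of Ref.~\cite{KNA} uses a source without spin or flux. We include both. In polar coordinates $(\rho,\vartheta)$ let
\begin{equation}\label{string}
\begin{split}
ds^2&=(dt+\mathfrak a)^2-e^{2\Psi}(dx^2+dy^2),\\
\mathfrak a&=4J\zeta(\rho)\,d\vartheta,\qquad A=\frac{\Phi}{2\pi}\zeta(\rho)\,d\vartheta .
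\end{split}
\end{equation}
On an annulus $\rho_1<\rho<\rho_2$ we take $\zeta=1$ and $e^\Psi=\rho^{-\Delta}$, with $0\le\Delta<1$. This is the exterior of a source with spin $J$ and deficit angle $2\pi\Delta$ \cite{DJH}, which also carries the flux $\Phi$. We extend $\zeta$ and $\Psi$ smoothly, so that both are constant near $\rho=0$ and at large $\rho$, with $\zeta(0)=0$. The $t$-slices are spacelike if
\begin{equation}
\lambda:=4|J\zeta|e^{-\Psi}/\rho<1 ,
\end{equation}
which we assume. The core thus covers the region where a point source would have closed timelike curves.

On the annulus, the local coordinates
\[
\mathsf T=t+4J\vartheta,\qquad
\mathsf Z=\frac{\rho^{1-\Delta}e^{i(1-\Delta)\vartheta}}{1-\Delta}
\]
bring the metric to the form $d\mathsf T^2-|d\mathsf Z|^2$. We have $d\mathsf Z=e^{-i\Delta\vartheta}e^\Psi(dx+i\,dy)$. The flat frame and the frame $(dt+\mathfrak a,e^\Psi dx,e^\Psi dy)$ thus differ by a rotation through $\Delta\vartheta$. In the latter frame, each free Dirac solution $\psi^0$ and each branch of $\vartheta$ give a local solution
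\begin{equation}\label{local}
\psi=e^{-i\vartheta(\Phi/2\pi+\Delta\sigma_z/2)}\psi^0(\mathsf T,\mathsf Z).
\end{equation}
Its probability density is
\begin{equation}\label{dens}
|\chi|^2=e^{2\Psi}\psi^\dagger\left[1-e^{-\Psi}(\mathfrak a_x\sigma_x+\mathfrak a_y\sigma_y)\right]\psi .
\end{equation}

Send two smooth packets $\psi^0_\pm$ from the left, one above and one below the core. Use the branch $(-\frac\pi2,\frac{3\pi}2)$ for the first and $(\frac\pi2,\frac{5\pi}2)$ for the second. The branches agree on the left and differ by $2\pi$ on the right. Up to the common prefactor in (\ref{local}), the sum of the two solutions on the right is
\begin{equation}\label{fringe}
\psi^0_+(\mathsf T,\mathsf Z)
+e^{-i\Phi-i\pi\Delta\sigma_z}\psi^0_-(\mathsf T+8\pi J,e^{-2\pi i\Delta}\mathsf Z),
\end{equation}
where $\mathsf T$ and $\mathsf Z$ refer to the first branch. A component of energy $E$ acquires the relative factor
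\begin{equation}\label{phase}
\exp\left[-i\left(\Phi+8\pi JE+\pi\Delta\sigma_z\right)\right].
\end{equation}
The time delay and the resulting energy-dependent phase are known effects of the spinning cone \cite{Harari,Gerbert}. The scheme of Ref.~\cite{KNA} gives access only to the last term.

\subsection{Physical implementation in a waveguide array}

Writing (\ref{string}) in the form (\ref{adm}) gives $N^2=1/(1-\lambda^2)$ and $|\beta|=e^{-\Psi}\lambda/(1-\lambda^2)$. The eigenvalues of $h^{ij}$ are $e^{-2\Psi}$ and $e^{-2\Psi}/(1-\lambda^2)$. By (\ref{upper}) and part (b) of the theorem, 22 gratings on a nearest-neighbour array implement this background whenever
\begin{equation}
v>\sup_\rho\,e^{-\Psi}\frac{\sqrt{2-\lambda^2}+\lambda}{1-\lambda^2}.
\end{equation}
For $J=0$ the right-hand side is the exact threshold. For $J\ne0$ the exact threshold follows from (\ref{yu}). The flux costs no additional length.

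The packets have tails that reach the core, and we bound their effect as follows. Let $\chi_\pm$ be the two local solutions, expressed in the frame of Sec.~\ref{sec:dirac}. Let $g_\pm(x)$ be smooth cutoffs supported in the two slit annuli, and put $\chi_{\rm AB}=g_+\chi_++g_-\chi_-$. We normalise $\chi_{\rm AB}(0)$ and use it as the initial spinor. The function $\chi_{\rm AB}$ fails to solve (\ref{target}) only through derivatives of the cutoffs. By Duhamel's formula, its $L^2$ distance from the exact solution is at most
\begin{equation}
\varepsilon_{\rm t}=\sum_\pm\int_0^T\|V^j(\partial_jg_\pm)\chi_\pm\|_{L^2}\,dt ,
\end{equation}
a quantity determined by free propagation.

With the input (\ref{enc}), Eq.~(\ref{err2}) now gives
\begin{multline}
\Big|\sum_nf(\delta n)|c_n(t)|^2-\int f|\chi_{\rm AB}(t)|^2d^2x\Big|\\
\le C\delta\|f\|_{C^1}+\varepsilon_{\rm t}(2+\varepsilon_{\rm t})\|f\|_\infty ,
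\end{multline}
where $C$ now depends on the input. Behind the source, wherever $g_+=g_-=1$, the locally averaged intensity therefore shows the pattern given by (\ref{dens}) and (\ref{fringe}), up to this error. Varying the energy separates $J$ from $\Phi$ in (\ref{phase}).

\section{Conclusion}

A uniformly coupled array with modulated refractive indices simulates a Dirac equation exactly when the velocity matrices can be measured jointly with outcomes in the convex hull of its group velocities. Time dependence, frame dragging, spatial anisotropy and magnetic fields are all allowed. The metric determines only the minimal length of the array, which is given by (\ref{Lmin}) for nearest-neighbour coupling. Any larger length scale can be reached with finitely many weak gratings and an error of first order in the discretisation length. No modulation reaches a smaller one.

\appendix
\section*{Appendices}
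\renewcommand{\thesubsection}{\arabic{subsection}}
\setcounter{subsection}{0}

\subsection{Hamiltonian form of the Dirac equation}\label{app:dirac}

Use the frame $N^{-1}(\partial_t-\beta^j\partial_j)$, $e^j_a\partial_j$ and the constant matrices $\gamma^{\hat0}=\sigma_z$, $\gamma^{\hat1}=i\sigma_y$, $\gamma^{\hat2}=-i\sigma_x$. The inequivalent representation corresponds to $m\to-m$. The coordinate gamma matrices obey $N\sigma_z\gamma^t=1$ and $N\sigma_z\gamma^j=V^j$, and the volume factor is $\sqrt g=N\sqrt{\det h}$.

Write $\nabla_\mu=\partial_\mu+\Omega_\mu+iA_\mu$, where $\Omega_\mu$ is a real combination of the commutators $[\gamma^{\hat a},\gamma^{\hat b}]$. Covariant constancy of $\gamma^\mu$ gives $[\gamma^\mu,\Omega_\mu]=g^{-1/2}\partial_\mu(\sqrt g\,\gamma^\mu)$. Hence
\[
\gamma^\mu\Omega_\mu=\frac{\partial_\mu(\sqrt g\,\gamma^\mu)}{2\sqrt g}
+\tfrac12\{\gamma^\mu,\Omega_\mu\}.
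\]
The anticommutator $\{\gamma^{\hat c},[\gamma^{\hat a},\gamma^{\hat b}]\}$ vanishes unless all three indices differ, and $\gamma^{\hat0}\gamma^{\hat1}\gamma^{\hat2}=-i$. Therefore $\tilde m=m-\frac i2\{\gamma^\mu,\Omega_\mu\}$ is a real scalar.

Multiply the Dirac equation by $\sqrt g\,\sigma_z$, and set $\mathcal A^\mu=\sqrt{\det h}\,(1,V^1,V^2)$. The result is
\[
i\left(\mathcal A^\mu\partial_\mu+\tfrac12(\partial_\mu\mathcal A^\mu)\right)\psi
=\left(\mathcal A^\mu A_\mu+\sqrt g\,\tilde m\sigma_z\right)\psi .
\]
Inserting $\psi=(\det h)^{-1/4}\chi$ and multiplying by $(\det h)^{-1/4}$ yields (\ref{target}) and (\ref{VB}).

\subsection{Error bounds for the grating scheme}\label{app:error}

Apply the Sobolev embedding $H^2\subset L^\infty$ on each lattice cell, rescaled to unit size, and sum over the cells. For fixed $\Lambda$ and $\delta\le1$ this gives
\begin{equation}\label{samp}
\delta^2\sum_n\sup_{|y|\le\Lambda\delta}|u(\delta n+y)|^2\le C_\Lambda\|u\|_{H^2}^2 .
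\end{equation}

Let $\phi=\sum_{k=0}^3\epsilon^k\phi^k$ be as in Sec.~\ref{sec:modes}. By (\ref{o0})--(\ref{o3}),
\[
(-i\partial_t+\delta^{-1}\hat\omega+s)\,c[\phi]=c[\mathcal R_1+\mathcal R_2],
\]
where
\[
\mathcal R_1=\delta\left[S_X\phi^3+(\mathcal T+S_Z)(\phi^2+\epsilon\phi^3)\right]
\]
and
\begin{multline*}
(\mathcal R_2)_\nu(x)=\frac\ell\delta\sum_lk_le^{il\cdot K_\nu}\\
\times\left[\phi_\nu(x+\delta l)-\phi_\nu(x)-\delta\,l\cdot\nabla\phi_\nu(x)\right].
\end{multline*}
The number of non-zero components does not depend on $\delta$, and all coefficient functions are bounded with their derivatives.

The term $\mathcal R_1$ contains at most three derivatives of $\chi$. By Taylor's theorem, $\mathcal R_2$ is bounded by $C\delta$ times a local supremum of second derivatives of $\phi$, which contain at most four derivatives of $\chi$. Thus (\ref{samp}) gives
\[
\|c[\mathcal R_1+\mathcal R_2]\|_{\ell^2}\le C\delta\|\chi(t)\|_{H^6}\le C'\delta\|\chi_0\|_{H^6}.
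\]
The difference $c[\phi]-\mathcal J_\delta\chi=\delta\,c[\phi^2+\epsilon\phi^3]$ obeys the same bound. The evolution (\ref{array}) is unitary, so Duhamel's formula proves (\ref{err1}). The field $c[\phi]$ vanishes outside the support of $\chi$. The proof therefore also applies to a finite array that contains this support together with all guides coupled to it.

For (\ref{err2}), the bound (\ref{err1}) lets us replace $c$ by $c[\phi']$, where $\phi'=\phi^0+\epsilon\phi^1$. The intensity sum then consists of finitely many terms. Up to phases independent of $n$, they have the form
\[
\delta^2\sum_ne^{i(K_\nu-K_{\nu'})\cdot n}u(\delta n),\qquad
u=f\,\overline{\phi'_{\nu'}}\,\phi'_\nu .
\]
By (\ref{samp}) and the Cauchy-Schwarz inequality,
\[
\Theta:=\delta^2\sum_n\sup_{|y|\le\delta}|\nabla u(\delta n+y)|
\le C\|f\|_{C^1}\|\chi_0\|_{H^6}^2 .
\]
For $\nu=\nu'$ the term is a Riemann sum and differs from $\int u$ by at most $\delta\Theta$. For $\nu\ne\nu'$, some component $Q$ of $K_\nu-K_{\nu'}$ is not a multiple of $2\pi$. Shifting the summation index by one step in that direction bounds the term by $\delta\Theta/|1-e^{iQ}|$.

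Up to these errors, the intensity sum equals $\int f\sum_\nu|\phi'_\nu|^2$. Finally, $\phi^0$ is even and $\phi^1$ is odd, so they have no component in common. Together with $W^\dagger W=1$ this gives
\[
\sum_\nu|\phi'_\nu|^2=|\chi|^2+\delta\sum_\nu|\phi^1_\nu|^2 ,
\]
and (\ref{err2}) follows.

\end{document}
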